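\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Def}{\mathrm{Def}_{\mathcal{F}}(C)}

\title[A short proof of coisotropic rigidity]{A short proof of rigidity for coisotropic submanifolds in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geudens and Tortorella proved that a compact regular coisotropic submanifold of a contact manifold is rigid under deformations that preserve its characteristic foliation. We give a half-page proof, which needs no normal form and no stability theorem for pre-contact structures. The resulting contact isotopy is globally defined and follows the deformation for all times. Regularity turns out to be unnecessary.
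\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C$ be a compact coisotropic submanifold of a contact manifold $(M,\xi)$. This note is about deciding which deformations of $C$ come from contact isotopies of $M$. When $C$ is regular, i.e.\ transverse to $\xi$, it has a characteristic foliation $\F$, and any contact isotopy carries this foliation along. One is therefore led to the class $\Def$ of regular coisotropic submanifolds that are diffeomorphic to $(C,\F)$ as foliated manifolds. The closest earlier results are the following.
\begin{itemize}
\item Isotopies of compact isotropic submanifolds, in particular of Legendrians, are induced by contact isotopies \cite[Thm.~2.41]{survey}. So are isotopies of closed surfaces in contact $3$-manifolds that preserve the characteristic foliation \cite[Thm.~3.1]{SS}. This is a parametric version of a theorem of Giroux \cite{giroux}.
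\item Tortorella \cite[Thm.~4.5]{T} proved rigidity among regular coisotropic submanifolds whose characteristic foliation is a fibration.
\item Geudens and Tortorella \cite[Thm.~4.1]{GT} allowed $\F$ to be arbitrary. They showed that a smooth path in $\Def$ starting at $C$ is induced, for small times, by contactomorphisms defined near $C$.
\end{itemize}

We give a simpler proof of the last theorem, and obtain it in the following stronger form. Smoothness of paths is meant exactly as in \cite{GT} (see Def.~\ref{def:path}), and $I$ denotes any compact interval containing $0$.

\begin{main}
Suppose that $C_t$, $t\in I$, is a smooth path in $\Def$, where $C=C_0$ is a compact regular coisotropic submanifold of $(M,\xi)$. Then some compactly supported contact isotopy $\psi_t$ of $(M,\xi)$ satisfies $\psi_t(C)=C_t$ for every $t\in I$.
\end{main}

The only earlier proof for arbitrary $\F$ that we know of is the one in \cite{GT}. It is phrased in terms of Atiyah algebroids and has four stages. A normal form theorem replaces $M$ by a model vector bundle over $C$. A Moser argument then trivializes the induced path of pre-contact structures on $C$. The resulting isotopy of $C$ is lifted to the model, and a second Moser argument corrects the lift to a contact isotopy.

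Our proof works directly on $M$ and solves one pointwise linear equation. We extend the velocity of the foliated embeddings $C\to C_t$ in an arbitrary way to a vector field $V_t$ on $M$. Like any vector field, it splits as $V_t=X_t+W_t$, with $X_t$ contact and $W_t$ tangent to $\xi$. A one-line computation shows that \emph{$W_t$ is automatically tangent to $C_t$}. Discarding $W_t$ therefore does not change the motion of the submanifold, so the flow of $X_t$ is the required isotopy.

The tools are classical. The splitting can be found in \cite[\S 2]{severa} and \cite[Prop.~5.5]{LOTV}, and the equation defining it is the one in the usual proof of Gray's theorem \cite[Thm.~2.2.2]{geiges}. Building an ambient contact vector field from the velocity of a path of embeddings is the idea behind the isotropic isotopy extension theorem quoted above. What we add is the observation that $W_t$ is tangent to $C_t$, which makes the four stages unnecessary. Its relation to the computations of \cite{GT} is explained in Rem.~\ref{rem:compare}.

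\bigskip
\noindent\textbf{Overview of the paper.}
Section~\ref{sec:background} contains the definitions and a proof of the splitting. In Section~\ref{sec:rigidity} we prove the Main Theorem, without assuming regularity (see Thm.~\ref{thm:main}). Section~\ref{sec:application} records the resulting global version of the corollary in \cite{GT} on Hausdorff foliations (see Cor.~\ref{cor:hausdorff}).

\section{Background and setup}\label{sec:background}

The manifolds $M$ and $C$ have no boundary. We do not assume that $M$ is compact or that $\xi$ is coorientable. Isotopies and flows are parametrized by $I$ and equal the identity at $t=0$. A time-dependent vector field is compactly supported if it vanishes outside a compact set independent of $t$. Its flow then exists for all $t\in I$.

\subsection{Coisotropic submanifolds and their deformations}

A \textbf{local contact form} is a one-form $\alpha$ on an open subset of $M$ with $\ker\alpha=\xi$. The restriction $d\alpha|_\xi$ is non-degenerate, and another choice of $\alpha$ only rescales it. Hence each subspace $E\subset\xi_p$ has a well-defined $d\alpha$-orthogonal $E^\perp\subset\xi_p$, and $(E^\perp)^\perp=E$.

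For a submanifold $C\subset M$, put $\xi_C:=TC\cap\xi$. One calls $C$ \textbf{coisotropic} if $\xi_C^\perp\subset\xi_C$ at every point, and \textbf{regular} if in addition $C$ is transverse to $\xi$. In the regular case, $\xi_C^\perp$ is the tangent distribution of the \textbf{characteristic foliation} $\F$.

\begin{defi}[{\cite[Def.~2.1]{GT}}]\label{def:path}
Let $C$ and $C_t$ be regular coisotropic submanifolds, with characteristic foliations $\F$ and $\F_t$. The family $C_t$ is a \textbf{smooth path in $\Def$} if $C_t=\Phi_t(C)$ for a smooth path of embeddings $\Phi_t\colon C\to M$ taking $\F$ to $\F_t$, that is,
\begin{equation}\label{eq:foliated}
(\Phi_t)_*\big(\xi_C^\perp\big)=\xi_{C_t}^\perp\qquad\text{for all } t.
\end{equation}
\end{defi}

Condition \eqref{eq:foliated} is pointwise, so it makes sense for every coisotropic submanifold $C$.

\subsection{Contact vector fields}

Let $V_t$ be a time-dependent vector field on $M$, and let $f_t\colon N\to M$ be a smooth path of maps with $\frac{d}{dt}f_t=V_t\circ f_t$. We will use the standard formula $\frac{d}{dt}f_t^*\alpha=f_t^*\Lie_{V_t}\alpha$ in the form
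\begin{equation}\label{eq:lie}
\frac{d}{dt}\,\alpha\big((f_t)_*v\big)=(\Lie_{V_t}\alpha)\big((f_t)_*v\big),\qquad v\in TN.
\end{equation}
It holds wherever the one-form $\alpha$ is defined.

A vector field $X$ is \textbf{contact} if $\Lie_X\alpha$ vanishes on $\xi$, i.e.\ is a function times $\alpha$, for each local contact form $\alpha$. The flow $\psi_t$ of a time-dependent contact vector field preserves $\xi$. Indeed, by \eqref{eq:lie} the function $\alpha((\psi_t)_*v)$ solves a homogeneous linear ODE, so the set of $t$ with $(\psi_t)_*v\in\xi$ is both open and closed.

\begin{lemma}\label{lem:split}
Every vector field $V$ on $M$ can be written as $V=X+W$, where $X$ is contact and $W\in\Gamma(\xi)$ is determined by
\begin{equation}\label{eq:W}
d\alpha(W,z)=(\Lie_V\alpha)(z)\qquad\text{for all } z\in\xi,
\end{equation}
for any local contact form $\alpha$. Both $X$ and $W$ vanish outside the support of $V$, and they depend smoothly on $t$ if $V$ does.
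\end{lemma}

\begin{proof}
Since $d\alpha|_\xi$ is non-degenerate, \eqref{eq:W} has a unique solution $W\in\Gamma(\xi)$ over the domain of $\alpha$. It is smooth, also in $t$, and vanishes outside the support of $V$. Replacing $\alpha$ by $g\alpha$ multiplies both sides of \eqref{eq:W} by $g$, because $\alpha(W)=\alpha(z)=0$. So the local solutions glue. Cartan's formula gives $\Lie_W\alpha=\iota_Wd\alpha$, hence \eqref{eq:W} says that $\Lie_{V-W}\alpha$ vanishes on $\xi$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

By Def.~\ref{def:path}, the Main Theorem is the regular case of the following statement.

\begin{thm}\label{thm:main}
Let $C\subset(M,\xi)$ be a compact coisotropic submanifold, not necessarily regular. Let $\Phi_t\colon C\to M$, $t\in I$, be a smooth path of embeddings whose images $C_t:=\Phi_t(C)$ satisfy $C_0=C$ and \eqref{eq:foliated}. Then there is a compactly supported contact isotopy $\psi_t$ of $(M,\xi)$ with $\psi_t(C)=C_t$ for all $t\in I$.
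\end{thm}

\begin{proof}
The map $(t,x)\mapsto(t,\Phi_t(x))$ embeds the compact manifold $I\times C$ in $I\times M$. Using a partition of unity, we can therefore extend the velocity of $\Phi_t$ to a compactly supported time-dependent vector field $V_t$ on $M$, so that
\[
\frac{d}{dt}\Phi_t=V_t\circ\Phi_t .
\]
Write $V_t=X_t+W_t$ as in Lemma~\ref{lem:split}. The flow $\psi_t$ of $X_t$ is a compactly supported contact isotopy, defined for all $t\in I$.

\medskip
\noindent\underline{Claim:} $W_t$ is tangent to $C_t$.

\smallskip
\noindent
Fix $t\in I$, a point $p\in C_t$ and a contact form $\alpha$ near $p$. Take any $z\in(\xi_{C_t}^\perp)_p$. By \eqref{eq:foliated}, we have $z=(\Phi_t)_*v$ for some $v\in\xi_C^\perp$, and $(\Phi_s)_*v$ lies in $\xi_{C_s}^\perp\subset\xi$ for every $s$. Hence \eqref{eq:W} and \eqref{eq:lie} give
\begin{equation}\label{eq:key}
d\alpha(W_t,z)=(\Lie_{V_t}\alpha)(z)=\left.\frac{d}{ds}\right|_{s=t}\alpha\big((\Phi_s)_*v\big)=0 .
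\end{equation}
So $W_t(p)$ lies in $(\xi_{C_t}^\perp)^\perp=\xi_{C_t}\subset TC_t$, as claimed.

\medskip
By the claim, $Y_t:=(\Phi_t)_*^{-1}\big(W_t|_{C_t}\big)$ is a smooth time-dependent vector field on the compact manifold $C$. Let $\rho_t\colon C\to C$ be the flow of $-Y_t$. The chain rule gives
\[
\frac{d}{dt}(\Phi_t\circ\rho_t)=(V_t-W_t)\circ\Phi_t\circ\rho_t=X_t\circ(\Phi_t\circ\rho_t).
\]
Uniqueness of the integral curves of $X_t$ now yields $\Phi_t\circ\rho_t=\psi_t\circ\Phi_0$. Taking images, we get $C_t=\psi_t(C)$.
\end{proof}

\begin{remark}\label{rem:compare}
Two ingredients of this proof have counterparts in \cite{GT}. The hypothesis on the foliations is also used there by differentiating the identity $\alpha((\Phi_s)_*v)=0$, see \cite[Lemma~4.2]{GT}. Moreover, along $C_t$ the contact Hamiltonian of $X_t$ equals $\alpha(\frac{d}{dt}\Phi_t)$, which corresponds up to sign to the section $\lambda_t$ in the proof of \cite[Prop.~4.3]{GT}. That proposition is a Gray theorem for pre-contact structures; a theorem of this kind was proved earlier by Montgomery and Zhitomirskii \cite{MZ}.

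The difference lies in where the linear equation is solved. On $C$ it is degenerate, and the isotopy it produces still has to be extended to $M$ and made contact. On $M$ it is non-degenerate, and \eqref{eq:key} shows that its solution restricts to $C_t$. Stability of the induced pre-contact structures is then a consequence rather than an input: the distribution $(\Phi_t\circ\rho_t)^*\xi=\Phi_0^*\xi$ does not depend on $t$.
\end{remark}

\begin{remark}
Thm.~\ref{thm:main} also covers two familiar non-regular situations. If $C$ is Legendrian, then $\xi_C^\perp=TC$, and \eqref{eq:foliated} just says that each $C_t$ is Legendrian. If $C$ is a surface in a contact $3$-manifold, then $\xi_C^\perp$ is the characteristic line where $TC\neq\xi$, and it is zero elsewhere. In this case \eqref{eq:foliated} holds whenever $\Phi_t$ preserves the singular characteristic foliation. For surfaces, \cite[Thm.~3.1]{SS} extends the embeddings $\Phi_t$ themselves, whereas Thm.~\ref{thm:main} only concerns their images. In general the embeddings cannot be extended, since they need not take $\xi_C$ to $\xi_{C_t}$.
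\end{remark}

\section{Application to unrestricted coisotropic deformations}\label{sec:application}

As observed in \cite[\S 5]{GT}, the hypothesis on the path can be dropped when $\F$ is itself rigid. A foliation of a compact connected manifold is called Hausdorff if its leaf space is Hausdorff. Its leaves are then compact, and those without holonomy are all diffeomorphic to one manifold $L$, the generic leaf. Del Hoyo and Fernandes \cite[Thm.~1.1]{dHF} proved the following. If $\F$ is such a foliation and $H^1(L;\mathbb{R})=0$, then for every smooth path of foliations $\mathcal{G}_t$ with $\mathcal{G}_0=\F$ there is a smooth path of diffeomorphisms $\phi_t$, defined for small $t$, taking $\F$ to $\mathcal{G}_t$. This gives \cite[Cor.~5.1]{GT}, now with globally defined contactomorphisms.

\begin{cor}\label{cor:hausdorff}
Suppose that the characteristic foliation of a compact connected regular coisotropic submanifold $C\subset(M,\xi)$ is Hausdorff, with generic leaf $L$ and $H^1(L;\mathbb{R})=0$. Then every smooth path $C_t$ of coisotropic submanifolds with $C_0=C$ is induced, for small $t$, by a compactly supported contact isotopy of $(M,\xi)$.
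\end{cor}

\begin{proof}
Write $C_t=j_t(C)$, where $j_t$ is a smooth path of embeddings and $j_0$ is the inclusion. Since $C$ is compact, $C_t$ stays transverse to $\xi$ for small $t$. The characteristic foliations $\F_t$ then pull back to a smooth path of foliations $\mathcal{G}_t:=j_t^*\F_t$ on $C$, with $\mathcal{G}_0=\F$. Choose $\phi_t$ as above. The embeddings $\Phi_t:=j_t\circ\phi_t$ satisfy \eqref{eq:foliated}, so Thm.~\ref{thm:main} applies.
\end{proof}

\end{document}
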